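\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Nontrivial normalized solutions for Gross-Pitaevskii systems]
{Variational methods and existence of nontrivial normalized solutions
for mass-critical Gross-Pitaevskii systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give short proofs of the two main existence theorems of Gao,
Guo, Yan and Yu for the mass-critical system
\[
-\Delta u_i+V_i(x)u_i=a_iu_i^3+\beta u_iu_j^2+\mu u_i,\quad \{i,j\}=\{1,2\},
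\qquad \int_\Omega(u_1^2+u_2^2)=1,
\]
with Dirichlet conditions, where $\Omega$ is the plane with $k\ge0$ holes. For
$\beta>\max\{a_1,a_2\}$, we combine a min-max argument with an explicit
retraction that does not increase the energy. The retraction excludes
semi-trivial solutions and makes every blow-up profile scalar. For
$\beta<\min\{a_1,a_2\}$, a single minimization suffices. We use no
Leray-Schauder degree, no a priori bounds, no linearization at peak solutions and
no classification theorem for systems. Both theorems are obtained under weaker
hypotheses.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega=\R^2\setminus\bigcup_{l=1}^k\bar O_l$ be a smooth domain, where
$k\ge0$ and the holes $O_l$ are bounded, simply connected open sets with disjoint
closures. Given $a_1,a_2>0$ and $\beta\ge0$, we look for $u=(u_1,u_2)$ and
$\mu\in\R$ such that
\begin{equation}\label{sys}
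\begin{cases}
-\Delta u_1+V_1(x)u_1=a_1u_1^3+\beta u_1u_2^2+\mu u_1&\text{in }\Omega,\\
-\Delta u_2+V_2(x)u_2=a_2u_2^3+\beta u_2u_1^2+\mu u_2&\text{in }\Omega,\\
u_1,u_2\ge0\ \text{ in }\Omega,\qquad u_1=u_2=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
and
\begin{equation}\label{mass}
\int_\Omega(u_1^2+u_2^2)=1.
\end{equation}
These equations describe a trapped two-component Bose-Einstein condensate with
attractive interactions and prescribed total mass. A solution is
\textbf{nontrivial} if neither component vanishes identically, and
\textbf{semi-trivial} otherwise. Throughout the paper we assume

\begin{enumerate}
\item[$(V)$] $V_i\in C(\bar\Omega)$, $V_i\ge0$, $V_i(x)\to+\infty$ as
$|x|\to+\infty$, and $V_1-V_2$ is bounded.
\end{enumerate}

Put $q_i(\phi)=\int_\Omega(|\nabla\phi|^2+V_i\phi^2)$. The space
$H=\{\phi\in H^1_0(\Omega):q_i(\phi)<\infty\}$ does not depend on $i$, and we give
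$\cH=H\times H$ the Hilbert norm $\|u\|^2=q_1(u_1)+q_2(u_2)$. The solutions of
\eqref{sys}--\eqref{mass} are the nonnegative critical points of
\[
E(u)=\|u\|^2-\frac12\int_\Omega F(u),\qquad
F(u)=a_1u_1^4+2\beta u_1^2u_2^2+a_2u_2^4,
\]
on $\cM=\{u\in\cH:\int_\Omega|u|^2=1\}$, where $|u|^2=u_1^2+u_2^2$. The
semi-trivial ones correspond to the solutions $(\phi,\mu)\in H\times\R$ of
\begin{equation}\label{scalar}
-\Delta\phi+V(x)\phi=a\phi^3+\mu\phi,\quad \phi>0\ \text{ in }\Omega,\qquad
\int_\Omega\phi^2=1,
\end{equation}
with $(a,V)=(a_i,V_i)$. We write $\Sigma(a,V)$ for the possibly empty set of
solutions of \eqref{scalar}, and $\lambda_1(V)$ for the first Dirichlet eigenvalue
of $-\Delta+V$.

Let $Q\in H^1(\R^2)$ be the positive radial solution of $-\Delta Q+Q=Q^3$, and set
\[
a^*=\int_{\R^2}Q^2,\qquad
\beta_m^*=ma^*+\sqrt{(ma^*-a_1)(ma^*-a_2)}\quad\text{if }a_1,a_2<ma^*.
\]
When $a_1,a_2<a^*$ and $\beta<\beta_1^*$, the functional $E$ attains its infimum on
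$\cM$; see \cite{BC,GLWZ}. Gao, Guo, Yan and Yu \cite{GGYY} recently found
nontrivial solutions well beyond this range. They build on a degree computation
for \eqref{scalar}, which is recalled in their introduction together with the
earlier constructions of peak solutions.

In \cite{GGYY}, the potential $V_1\in C^2(\bar\Omega)$ is nonnegative, tends to
$+\infty$, and satisfies
\begin{equation}\label{slow}
\frac{V_1(x+y)}{V_1(x)}\to1\quad\text{as }|x|\to+\infty,
\text{ uniformly for }|y|=o(|x|).
\end{equation}
It also obeys a growth bound and conditions on $\nabla V_1$ at infinity and on
$\partial\Omega$. The potential $V_2$ belongs to a certain class $\mathcal E$ of
nonnegative functions in $C^2(\bar\Omega)$ that are asymptotic to $V_1$. With
$\inf\emptyset=+\infty$ and $\sup\emptyset=-\infty$, let
\begin{gather*}
c(a,V)=\inf_{(\phi,\mu)\in\Sigma(a,V)}\int_\Omega\phi^4,\qquad
\mu^*(a,V)=\sup_{(\phi,\mu)\in\Sigma(a,V)}\mu,\\
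\hat c(a_2)=\inf\big\{c(a_2,V):V\in\mathcal E,\
\|V-V_1\|_\infty\le(\beta-a_1)c(a_1,V_1)\big\},\\
\hat c_0=\min\big\{(\beta-a_1)c(a_1,V_1),\ (\beta-a_2)\hat c(a_2)\big\},\\
c_1=\frac{a_1-\beta}{a_1}\big(\lambda_1(V_1)-\mu^*(a_1,V_1)\big),\qquad
c_2=\frac{a_2-\beta}{a_2}\inf_{V\in\mathcal E}\big(\lambda_1(V)-\mu^*(a_2,V)\big).
\end{gather*}

\begin{theoremA}[{\cite[Theorems 1.1 and 1.2]{GGYY}}]
Let $V_1,V_2$ be as just described, and let $a_1\le a_2$ and $a_1<a^*$. A nontrivial
solution of \eqref{sys}--\eqref{mass} exists in each of the following situations.
\begin{enumerate}
\item[(a)] $\|V_1-V_2\|_\infty<\hat c_0$, and one of the following holds:
\begin{enumerate}
\item[(i)] $a_2<a^*$ and $a_2<\beta<\beta_1^*$;
\item[(ii)] $a_2<a^*$, $\beta_1^*<\beta<\beta_2^*$ and $k>0$;
\item[(iii)] $a^*<a_2<2a^*$, $a_2<\beta<\beta_2^*$ and $k>0$.
\end{enumerate}
\item[(b)] $0\le\beta<a_1$, $a_2/a^*$ is not an integer, and
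$-c_2<\inf(V_1-V_2)\le\sup(V_1-V_2)<c_1$.
\end{enumerate}
\end{theoremA}

The proof in \cite{GGYY}, which is the only one we know, computes Leray-Schauder
degrees. It requires a priori bounds for all solutions of a perturbed system, the
classification of positive solutions of the limit system \cite{WY,CLWY}, the local
uniqueness and Morse index of peak solutions (see \cite{LPWY} for the former), and
the degree formula for \eqref{scalar}.

Our aim is to prove Theorem A without any of these tools. For
$\beta>\max\{a_1,a_2\}$, the three cases in (a) are governed by the single number
\[
A=\frac{\beta^2-a_1a_2}{2\beta-a_1-a_2}.
\]

\begin{theorem}\label{thm1}
Suppose that $(V)$ holds, that $\beta>\max\{a_1,a_2\}$, and that either
\begin{enumerate}
\item[(i)] $A<a^*$; or
\item[(ii)] $a^*<A<2a^*$, $k>0$, and $\log(1+V_1)$ is uniformly continuous on
$\bar\Omega$.
\end{enumerate}
If, for $(i,j)=(1,2)$ and $(2,1)$,
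\begin{equation}\label{h1}
\int_\Omega(V_j-V_i)\phi^2<(\beta-a_i)\int_\Omega\phi^4
\quad\text{for all }(\phi,\mu)\in\Sigma(a_i,V_i),
\end{equation}
then there is a solution of \eqref{sys}--\eqref{mass} with $u_1,u_2>0$.
\end{theorem}

Our second theorem deals with weak coupling. It holds for every $k\ge0$.

\begin{theorem}\label{thm2}
Suppose that $(V)$ holds, $0\le\beta<\min\{a_1,a_2\}$ and $a_1<a^*$. If, for
$(i,j)=(1,2)$ and $(2,1)$,
\begin{equation}\label{h2}
\sup_\Omega(V_i-V_j)<\frac{a_i-\beta}{a_i}\big(\lambda_1(V_i)-\mu\big)
\quad\text{for all }(\phi,\mu)\in\Sigma(a_i,V_i),
\end{equation}
then there is a solution of \eqref{sys}--\eqref{mass} with $u_1,u_2>0$.
\end{theorem}

These results contain Theorem A with the same constants, as we check in
Section~\ref{sA}. They impose nothing on $\nabla V_i$, and they allow $a_2=a^*$ in
Theorem~\ref{thm1} and $a_2=ma^*$ in Theorem~\ref{thm2}. If $V_1=V_2$, then
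\eqref{h1} is obvious. So is \eqref{h2}, because testing \eqref{scalar} with the
first eigenfunction gives $\mu<\lambda_1(V)$. The a priori bounds and degree
formulas in \cite[Theorems 1.3 and 1.4]{GGYY} are neither used nor reproved here.

The proof of Theorem~\ref{thm1} has three steps, of which case (i) needs only the
first.

\smallskip
{\bf Step 1.} We move density from one component to the other while keeping $|u|$
fixed. This retracts $\cM$, without increasing $E$, onto a set $\cN$ of nonnegative
pairs. Condition \eqref{h1} says exactly that $\cN$ contains no semi-trivial
solution.

{\bf Step 2.} If a Palais-Smale sequence approaches $\cN$ and blows up, then each
of its profiles solves a scalar equation and has mass $a^*/A\in(\frac12,1)$. One
profile is too few and two are too many, so the sequence is compact.

{\bf Step 3.} We let a concentrated bump travel around a hole, and take the min-max
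over all discs that span this loop. By Step 1 the discs may be chosen in $\cN$.

\smallskip
For Theorem~\ref{thm2}, we treat the pair of densities $(u_1^2,u_2^2)$ as an
independent unknown $\rho$. Each equation in \eqref{sys} then becomes a linear
eigenvalue problem, and the two first eigenvalues have to agree. We achieve this by
minimizing a quadratic form in $\rho$ plus the \emph{larger} of the two
eigenvalues. No blow-up analysis is involved.

Several of the ideas come from earlier work. Step 3 adapts the scheme of Ding, Jost,
Li and Wang \cite{DJLW} for the mean field equation, and its lower bound is an
analogue of Aubin's improved Moser-Trudinger inequality \cite{Au}. Step 2 is a
concentration-compactness argument in the manner of \cite{Li,BeCe}. Step 1 rests on
the convexity of the Dirichlet integral as a function of the density
\cite[Theorem 7.8]{LL}. Freeing the density is a form of Toland's duality \cite{To},
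whose usual version would involve the smaller eigenvalue. Finally, the inequalities
that rule out semi-trivial solutions are those of
\cite[Proposition 2.7 and Lemma 7.1]{GGYY}, where they arise from limits of
solutions.

Section~\ref{s2} constructs the retraction, and Section~\ref{s3} proves
compactness. Theorems~\ref{thm1}, \ref{thm2} and A are proved in
Sections~\ref{s4}, \ref{s5} and \ref{sA}. Appendix~\ref{appA} proves the improved
inequality needed in Step 3, and Appendix~\ref{appB} states the classical theorems
that we quote.

\section{Preliminary}\label{s2}

Functions in $H$ are extended by zero to $\R^2$. By $(V)$, the embedding
$H\hookrightarrow L^p(\Omega)$ is compact for $2\le p<\infty$, and
$\lambda_1(V_i)>0$. We work with weak solutions; they are classical when the
potentials are locally H\"older continuous. By the strong maximum principle, each
component of a solution is positive or identically zero. We use the sharp
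Gagliardo-Nirenberg inequality \cite{We},
\begin{equation}\label{GN}
\int_{\R^2}w^4\le\frac2{a^*}\int_{\R^2}|\nabla w|^2\int_{\R^2}w^2,
\qquad w\in H^1(\R^2),
\end{equation}
in which equality holds for $w=Q$.

For $v\in\cH$ we have $|v|\in H$ and $\nabla|v|=e_1\nabla v_1+e_2\nabla v_2$, where
$e=v/|v|$ on $\{v\ne0\}$ and $e=0$ elsewhere. In particular,
\begin{equation}\label{mod}
\big|\nabla|v|\big|\le|\nabla v|.
\end{equation}
The map $v\mapsto|v|$ is continuous from $\cH$ to $H$. Indeed, if $v_n\to v$ in
$\cH$ and a.e., then
\[
\big|\nabla|v_n|-\nabla|v|\big|\le|\nabla v_n-\nabla v|+|e(v_n)-e(v)|\,|\nabla v|.
\]
The last term tends to $0$ in $L^2$ by dominated convergence, since $\nabla v=0$
a.e.\ on $\{v=0\}$.

From now until the end of Section~\ref{s4}, let $\beta>\max\{a_1,a_2\}$. Set
\[
\kappa=2\beta-a_1-a_2,\qquad
\theta=(\theta_1,\theta_2)
=\bigg(\sqrt{\frac{\beta-a_2}\kappa},\sqrt{\frac{\beta-a_1}\kappa}\bigg),\qquad
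d(u)=\theta_2^2u_1^2-\theta_1^2u_2^2.
\]
Then $|\theta|=1$ and
$a_1\theta_1^2+\beta\theta_2^2=\beta\theta_1^2+a_2\theta_2^2=A$. Substituting
$u_1^2=\theta_1^2|u|^2+d(u)$ and $u_2^2=\theta_2^2|u|^2-d(u)$, we find
\begin{equation}\label{F}
F(u)=A|u|^4-\kappa\,d(u)^2
\end{equation}
and, with $\bar V=\theta_1^2V_1+\theta_2^2V_2$,
\begin{equation}\label{E}
E(u)=\int_\Omega|\nabla u|^2+\int_\Omega\Big(\bar V|u|^2-\frac A2|u|^4\Big)
+\int_\Omega\Big(\frac\kappa2d(u)^2-(V_2-V_1)d(u)\Big).
\end{equation}
We introduce the closed set
\[
\cN=\Big\{u\in\cM:\ u_1,u_2\ge0,\quad
\kappa\int_\Omega d(u)^2\le\int_\Omega(V_2-V_1)d(u)\Big\}.
\]
Since $|d(u)|\le|u|^2$, we have
\begin{equation}\label{dbound}
\kappa\int_\Omega d(u)^2\le\|V_1-V_2\|_\infty\quad\text{for all }u\in\cN.
\end{equation}

\begin{lemma}\label{semi}
If \eqref{h1} holds, then $\cN$ contains no semi-trivial solution.
\end{lemma}

\begin{proof}
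We have $d(\phi,0)=\theta_2^2\phi^2$ and $\kappa\theta_2^2=\beta-a_1$. So
$(\phi,0)\in\cN$ gives
$(\beta-a_1)\int_\Omega\phi^4\le\int_\Omega(V_2-V_1)\phi^2$, which \eqref{h1}
forbids for a solution. The case $(0,\phi)$ is symmetric.
\end{proof}

\begin{proposition}\label{retract}
There is a continuous map $\Phi:\cM\to\cN$ such that $E(\Phi(u))\le E(u)$ on $\cM$
and $\Phi(u)=u$ on $\cN$.
\end{proposition}

\begin{proof}
For $u\in\cM$ and $t\in[0,1]$, define $u^t=(u^t_1,u^t_2)$ by
\[
u_i^t=\big(tu_i^2+(1-t)\theta_i^2|u|^2\big)^{1/2}
=\big|(\sqrt{m_{i1}}\,u_1,\sqrt{m_{i2}}\,u_2)\big|,\qquad
m_{ij}=t\delta_{ij}+(1-t)\theta_i^2 .
\]
The second expression shows that $(t,u)\mapsto u^t$ is continuous into $\cH$. From
$m_{1j}+m_{2j}=1$ and \eqref{mod}, we get
\begin{equation}\label{mix}
|u^t|=|u|,\qquad|\nabla u^t|\le|\nabla u|,\qquad d(u^t)=t\,d(u).
\end{equation}
Hence \eqref{E} gives $E(u^t)-E(u)\le h(t)-h(1)$, where
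\[
h(t)=\frac{\kappa t^2}2\int_\Omega d(u)^2-t\int_\Omega(V_2-V_1)d(u).
\]
Let $t(u)$ be the unique minimum point of $h$ on $[0,1]$ if $d(u)\not\equiv0$, and
let $t(u)=1$ otherwise. Put $\Phi(u)=u^{t(u)}$, so that $E(\Phi(u))\le E(u)$.

At $t=t(u)$ we have $th'(t)\le0$. By \eqref{mix}, this says that $\Phi(u)\in\cN$.
If $u\in\cN$, then $h'(1)\le0$, so $t(u)=1$ and $\Phi(u)=u$.

On the open set where $d(u)\not\equiv0$, the function $t(u)$ is continuous, and
hence so is $\Phi$. If $d(u)\equiv0$, then $u^t$ does not depend on $t$. Continuity
of $\Phi$ at such a point follows from that of $(t,u)\mapsto u^t$ and the
compactness of $[0,1]$.
\end{proof}

\section{Profile of Palais-Smale sequences}\label{s3}

In this section we assume the conditions in Theorem~\ref{thm1}(ii), and prove the
following result.

\begin{proposition}\label{PS}
Let $u_n\in\cM$ satisfy
\[
\sup_n|E(u_n)|<\infty,\qquad\|(E|_\cM)'(u_n)\|\to0,\qquad\dist(u_n,\cN)\to0.
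\]
Then a subsequence converges in $\cH$ to a solution $u\in\cN$ of
\eqref{sys}--\eqref{mass}.
\end{proposition}

Write $f=\frac14\nabla F$, so that $f(u)\cdot u=F(u)$. The tangent space of $\cM$
at $u_n$ is the kernel of $\xi\mapsto\int_\Omega u_n\cdot\xi$. Hence there are
$\mu_n\in\R$ such that
\begin{equation}\label{eq}
\langle u_n,\xi\rangle_\cH-\int_\Omega\big(f(u_n)+\mu_nu_n\big)\cdot\xi
=o(1)\|\xi\|\quad\text{uniformly in }\xi\in\cH.
\end{equation}
The main point is to bound $r_n=\|u_n\|$. Suppose that $r_n\to\infty$ along a
subsequence. The bound on $E(u_n)$, and \eqref{eq} with $\xi=u_n$, give
\begin{equation}\label{mu}
\int_\Omega F(u_n)=2r_n^2+O(1),\qquad
\mu_n=r_n^2-\int_\Omega F(u_n)+o(r_n)=-r_n^2+o(r_n).
\end{equation}
For any points $x_n\in\R^2$, let $\Omega_n=r_n(\Omega-x_n)$ and
\[
v_n(y)=r_n^{-1}u_n(x_n+y/r_n),\qquad U_{in}(y)=r_n^{-2}V_i(x_n+y/r_n).
\]
Changing $x_n$ amounts to translating $v_n$. For every choice of $x_n$,
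\begin{equation}\label{norms}
\int_{\R^2}|v_n|^2=1,\qquad
\int_{\Omega_n}\Big(|\nabla v_n|^2+\sum_{i=1}^2U_{in}v_{in}^2\Big)=1,\qquad
\int_{\R^2}F(v_n)\to2.
\end{equation}

\begin{lemma}\label{profile}
If $v_n\rightharpoonup v\ne0$ in $H^1(\R^2;\R^2)$, then
\[
\int_{\R^2}|v|^2=\frac{a^*}A,\qquad\int_{\R^2}F(v)\le1+\frac{a^*}A .
\]
\end{lemma}

\begin{proof}
We pass to subsequences freely. Since $v\ne0$, the distance from $0$ to $\Omega_n$
stays bounded. After a convergent sequence of translations, we may assume that
$x_n\in\Omega$.

{\bf Step 1.} We show that $v=w\theta$ with $w\ge0$. Choose $\tilde u_n\in\cN$ with
$\|u_n-\tilde u_n\|\to0$, and rescale it in the same way to obtain $\tilde v_n$.
The rescaling preserves the $L^2$ norm, so $\tilde v_n\to v$ in $L^2_{loc}$ and
a.e. By \eqref{dbound},
\[
\int_{\R^2}d(\tilde v_n)^2=r_n^{-2}\int_\Omega d(\tilde u_n)^2\to0 .
\]
Thus $v_1,v_2\ge0$ and, by Fatou's lemma, $d(v)=0$. This means that $v=w\theta$
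with $w=|v|$.

{\bf Step 2.} We find the limits of the domains and of the potentials. As
$\partial\Omega$ is smooth and compact, $\Omega_n$ converges locally to a set $\Pi$
which is $\R^2$ or an open half-plane. Since $w=0$ a.e.\ outside $\Pi$, we have
$w\in H_0^1(\Pi)$.

Let $\tau_n=r_n^{-2}(1+V_1(x_n))\to\tau\in[0,+\infty]$. Because $\log(1+V_1)$ is
uniformly continuous and $V_1-V_2$ is bounded,
\[
U_{in}=(1+o(1))\tau_n+O(r_n^{-2})\quad\text{uniformly on }\Omega_n\cap B_R(0),
\]
for $i=1,2$ and every $R>0$. Now \eqref{norms} and $w\ne0$ imply that
$\tau<+\infty$ and
\begin{equation}\label{lsc}
\int_{\R^2}\big(|\nabla w|^2+\tau w^2\big)\le1 .
\end{equation}

{\bf Step 3.} Given $\psi\in C_c^\infty(\Pi)$, take
$\xi(x)=r_n^{-1}\psi(r_n(x-x_n))\,\theta$ in \eqref{eq}. For large $n$ we have
$\xi\in\cH$ and $\|\xi\|=O(r_n^{-1})$. We change variables and let $n\to\infty$.
Using \eqref{mu} and $f(w\theta)\cdot\theta=F(\theta)w^3=Aw^3$, we obtain
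\[
-\Delta w+(1+\tau)w=Aw^3\quad\text{in }\Pi .
\]
By Theorem~\ref{class}, $\Pi=\R^2$ and $\int w^2=a^*/A$. Testing the equation with
$w$ and using \eqref{lsc}, we get $\int F(v)=A\int w^4\le1+a^*/A$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PS}]
Suppose that $r_n\to\infty$ along a subsequence. By \eqref{norms} and
Lemma~\ref{lions}, we can choose $x_n$ so that $v_n\rightharpoonup v\ne0$ along a
further subsequence. Since $A>a^*$, Lemma~\ref{profile} gives
$\int F(v)<2=\lim\int F(v_n)$. So $v_n-v$ does not tend to $0$ in $L^4$.

Applying Lemma~\ref{lions} again, we find a subsequence and points $y_n$ with
$(v_n-v)(\cdot+y_n)\rightharpoonup v'\ne0$. Here $|y_n|\to\infty$, because
$v_n\to v$ in $L^2_{loc}$. Hence $v_n(\cdot+y_n)\rightharpoonup v'$, and
Lemma~\ref{profile} applies to $v'$ too. For each $R$, the balls $B_R(0)$ and
$B_R(y_n)$ are eventually disjoint. Therefore
\[
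1\ge\int_{\R^2}|v|^2+\int_{\R^2}|v'|^2=\frac{2a^*}A>1,
\]
a contradiction.

Thus $u_n$ is bounded in $\cH$, and $\mu_n$ is bounded by \eqref{eq}. By the
compact embedding, a subsequence of $f(u_n)+\mu_nu_n$ converges in the dual of
$\cH$. Then \eqref{eq} shows that $u_n$ converges in $\cH$. The limit is a critical
point of $E|_\cM$ and lies in the closed set $\cN$.
\end{proof}

\section{Existence for $\beta>\max\{a_1,a_2\}$}\label{s4}

\begin{proof}[Proof of Theorem~\ref{thm1}]
By Lemma~\ref{semi}, it is enough to find a critical point of $E|_\cM$ in $\cN$.

(i) By \eqref{F}, \eqref{GN} and \eqref{mod}, we have $E(u)\ge(1-A/a^*)\|u\|^2$ on
$\cM$. The compact embedding yields a minimizer $u$, and $\Phi(u)\in\cN$ is also a
minimizer.

(ii) We may assume that $0\in O_1$. Define the continuous map
\[
b:\cM\to\R^2,\qquad b(u)=\int_\Omega\frac x{|x|}\,|u|^2 .
\]
We apply Lemma~\ref{improved} to $w=|u|$ with $K=2a^*/A>1$. Together with
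\eqref{mod} and \eqref{F}, it gives a constant $C_0$ such that
\begin{equation}\label{lower}
E(u)\ge\int_\Omega\Big(|\nabla w|^2-\frac A2w^4\Big)\ge-C_0
\quad\text{if }u\in\cM\text{ and }b(u)=0 .
\end{equation}

Since $A>a^*$ and $Q$ gives equality in \eqref{GN}, we can cut off and normalize
$Q$ to obtain $0\le\varphi\in C_c^\infty(\R^2)$ with $\int\varphi^2=1$ and
$\eta:=\int(\frac A2\varphi^4-|\nabla\varphi|^2)>0$. Fix $R$ with
$\R^2\setminus\Omega\subset B_{R-1}(0)$, let $D$ be the closed unit disc, and put
\[
\gamma_0(z)=L\,\varphi\big(L(\cdot-Rz)\big)\,\theta,\qquad z\in\partial D .
\]
For large $L$, the support of $\gamma_0(z)$ lies in $B_1(Rz)\subset\Omega$, where
$x\cdot z>0$. Also $d(\gamma_0(z))=0$, and $E(\gamma_0(z))=-\eta L^2+O(1)$
uniformly in $z$. So we can fix $L$ such that
\begin{equation}\label{loop}
\gamma_0(z)\in\cN,\qquad b(\gamma_0(z))\cdot z>0,\qquad E(\gamma_0(z))\le-C_0-1
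\qquad\text{for all }z\in\partial D .
\end{equation}
Let
\[
\Gamma=\{\gamma\in C(D,\cM):\gamma|_{\partial D}=\gamma_0\},\qquad
c=\inf_{\gamma\in\Gamma}\max_{z\in D}E(\gamma(z)).
\]
The class $\Gamma$ is not empty. Indeed, for a fixed $z_0\in\partial D$, we may
send $sz$, with $s\in[0,1]$ and $z\in\partial D$, to the $L^2$ normalization of the
nonzero pair $s\gamma_0(z)+(1-s)\gamma_0(z_0)$. For every $\gamma\in\Gamma$, the
map $b\circ\gamma$ has a zero in $D$, by \eqref{loop} and Brouwer's theorem. Hence
\eqref{lower} gives
\[
c\ge-C_0>\max_{\partial D}E\circ\gamma_0 .
\]

Take a minimizing sequence $\gamma_n\in\Gamma$. By Proposition~\ref{retract} and
\eqref{loop}, the maps $\Phi\circ\gamma_n$ also form a minimizing sequence in
$\Gamma$, and they take values in $\cN$. Theorem~\ref{minmax} then provides
$u_n\in\cM$ with
\[
E(u_n)\to c,\qquad\|(E|_\cM)'(u_n)\|\to0,\qquad\dist(u_n,\cN)\to0 .
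\]
Proposition~\ref{PS} gives the required critical point.
\end{proof}

\section{Existence for $0\le\beta<\min\{a_1,a_2\}$}\label{s5}

In this range the matrix
$G=\left(\begin{smallmatrix}a_1&\beta\\ \beta&a_2\end{smallmatrix}\right)$ is
positive definite. So $\|\rho\|_G^2=\int_\Omega G\rho\cdot\rho$ defines an
equivalent Hilbert norm on $X=L^2(\Omega;\R^2)$. Let
$S=\{\phi\in H:\int_\Omega\phi^2=1\}$. For $\rho\in X$ and $\phi\in S$, put
$p_1(\phi)=(\phi^2,0)$, $p_2(\phi)=(0,\phi^2)$ and
\begin{align}
J_i(\rho,\phi)&=\frac12\|\rho\|_G^2+q_i(\phi)-\int_\Omega(G\rho)_i\,\phi^2
\label{J1}\\
&=\frac12\|\rho-p_i(\phi)\|_G^2+q_i(\phi)-\frac{a_i}2\int_\Omega\phi^4 .
\label{J2}
\end{align}

\begin{proof}[Proof of Theorem~\ref{thm2}]
We minimize
\[
J(\rho,\phi_1,\phi_2)=\max\{J_1(\rho,\phi_1),J_2(\rho,\phi_2)\}
\quad\text{on }X\times S\times S .
\]

{\bf Step 1.} The infimum is attained. By \eqref{J2} and \eqref{GN},
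\[
J\ge J_1(\rho,\phi_1)\ge\frac12\|\rho-p_1(\phi_1)\|_G^2
+\Big(1-\frac{a_1}{a^*}\Big)q_1(\phi_1)\ge0 .
\]
So along a minimizing sequence $\phi_1$ is bounded in $H$, and hence $\rho$ is
bounded in $X$. Next, \eqref{GN} gives
\begin{equation}\label{W}
\Big|\int_\Omega W\phi^2\Big|\le C\|W\|_{L^2}\,q_i(\phi)^{1/2}
\quad\text{for }W\in L^2(\Omega),\ \phi\in S .
\end{equation}
With \eqref{J1} for $i=2$, this bounds $\phi_2$ in $H$, whatever the size of $a_2$.
By the compact embedding, $S$ is weakly sequentially closed, and weak convergence
of $\phi$ in $H$ implies strong convergence of $\phi^2$ in $L^2$. Thus $J$ is
weakly sequentially lower semicontinuous, and it has a minimizer
$(\rho,\phi_1,\phi_2)$.

For this $\rho$, estimate \eqref{W} and the compact embedding also show that
\[
\ell_i=\inf_{\phi\in S}\Big(q_i(\phi)-\int_\Omega(G\rho)_i\,\phi^2\Big)
\]
is attained by a nonnegative function. Replacing $\phi_i$ by this function does not
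increase $J$. So we may assume that, for $i=1,2$,
\begin{equation}\label{eig}
\phi_i\ge0,\qquad-\Delta\phi_i+V_i\phi_i=(G\rho)_i\,\phi_i+\ell_i\phi_i,\qquad
J_i(\rho,\phi_i)=\frac12\|\rho\|_G^2+\ell_i .
\end{equation}

{\bf Step 2.} We vary $\rho$ alone, and write $p_i=p_i(\phi_i)$. If $\rho$ were not
on the segment $[p_1,p_2]$, its projection onto this segment in $(X,\|\cdot\|_G)$
would be strictly closer to both $p_1$ and $p_2$. By \eqref{J2}, this would lower
$J$. Hence
\[
\rho=\big(t\phi_1^2,(1-t)\phi_2^2\big)\quad\text{for some }t\in[0,1].
\]
Moreover, if $\ell_i>\ell_j$, then $J(\cdot,\phi_1,\phi_2)=J_i(\cdot,\phi_i)$ near
$\rho$, and \eqref{J2} forces $\rho=p_i$.

{\bf Step 3.} We claim that $\rho=p_i$ and $\ell_i\ge\ell_j$ cannot hold together,
where $j\ne i$. Suppose they do. Then $(G\rho)_i=a_i\phi_i^2$ and
$(G\rho)_j=\beta\phi_i^2$, so $(\phi_i,\ell_i)\in\Sigma(a_i,V_i)$ by \eqref{eig}.
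With $s=\beta/a_i\in[0,1)$, we obtain
\begin{align*}
\ell_i\ge\ell_j
&=(1-s)\,q_i(\phi_j)+s\Big(q_i(\phi_j)-a_i\int_\Omega\phi_i^2\phi_j^2\Big)
-\int_\Omega(V_i-V_j)\phi_j^2\\
&\ge(1-s)\lambda_1(V_i)+s\,\ell_i-\sup_\Omega(V_i-V_j).
\end{align*}
Thus $\sup(V_i-V_j)\ge(1-s)(\lambda_1(V_i)-\ell_i)$, contrary to \eqref{h2}.

Steps 2 and 3 show first that $\ell_1=\ell_2=:\mu$, and then that $0<t<1$. Let
$u=(\sqrt t\,\phi_1,\sqrt{1-t}\,\phi_2)$. Then $\rho=(u_1^2,u_2^2)$, and
\eqref{eig} shows that $u$ is a nontrivial solution of \eqref{sys}--\eqref{mass}.
\end{proof}

\section{Proof of Theorem A}\label{sA}

It remains to compare the hypotheses. In both (a) and (b), the strict inequalities
make $V_1-V_2$ bounded, so $(V)$ holds. If $x_n,x_n'\in\bar\Omega$ and
$|x_n-x_n'|\to0$, then $(1+V_1(x_n'))/(1+V_1(x_n))\to1$. This follows from
continuity along bounded subsequences, and from \eqref{slow} along subsequences
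that tend to infinity. Hence $\log(1+V_1)$ is uniformly continuous.

(a) In all three cases $\beta>a_2\ge a_1$. For every $s\in\R$,
\[
(2\beta-a_1-a_2)(A-s)=(\beta-s)^2-(s-a_1)(s-a_2).
\]
Taking $s=a_2$ gives $A>a_2$. For $s=ma^*>a_2$, the right-hand side is a quadratic
in $\beta$ whose larger root is $\beta_m^*$ and whose smaller root is at most
$a_2$. So $A-ma^*$ has the sign of $\beta-\beta_m^*$. It follows that $A<a^*$ in
case (i), and $a^*<A<2a^*$ in cases (ii) and (iii).

Since $\|V_1-V_2\|_\infty<\hat c_0$, the potential $V_2$ is admissible in the
definition of $\hat c(a_2)$. Therefore $\hat c(a_2)\le c(a_2,V_2)$, and
$\|V_1-V_2\|_\infty<(\beta-a_i)c(a_i,V_i)$ for $i=1,2$. This implies \eqref{h1},
and Theorem~\ref{thm1} applies.

(b) Since $V_2\in\mathcal E$, we have for $(i,j)=(1,2)$ and $(2,1)$
\[
\sup_\Omega(V_i-V_j)<c_i\le
\frac{a_i-\beta}{a_i}\big(\lambda_1(V_i)-\mu^*(a_i,V_i)\big).
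\]
This implies \eqref{h2}, and Theorem~\ref{thm2} applies. \qed

\appendix

\section{An improved Gagliardo-Nirenberg inequality}\label{appA}

If the mass is balanced around a hole, then a thin sector carries at most about
half of it. This nearly halves the constant in \eqref{GN}.

\begin{lemma}\label{improved}
Let $0\notin\bar\Omega$ and $K>1$. There is a constant $C$ such that
\[
\int_\Omega w^4\le\frac K{a^*}\int_\Omega|\nabla w|^2+C
\]
for all $w\in H_0^1(\Omega)$ with $\int_\Omega w^2=1$ and
$\int_\Omega\frac x{|x|}w^2=0$.
\end{lemma}

\begin{proof}
Choose $\delta\in(0,\pi/2)$ with $2/(1+\cos\delta)<K$. By approximating the
indicator function of $(-\delta,\delta)$, we find a smooth
$\chi:\R/2\pi\mathbb Z\to[0,1]$, supported in that arc, with
\[
\frac2{1+\cos\delta}\int_0^{2\pi}\chi^2<K\int_0^{2\pi}\chi^4 .
\]
Let $\omega(x)$ be the polar angle of $x$, and put
$\chi_\alpha(x)=\chi(\omega(x)-\alpha)$. Let $m_\alpha$ be the integral of $w^2$
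over the sector $\{\cos(\omega-\alpha)>\cos\delta\}$. Then
\[
0=\int_\Omega\cos(\omega-\alpha)\,w^2\ge m_\alpha\cos\delta-(1-m_\alpha),
\]
so $\int_\Omega\chi_\alpha^2w^2\le m_\alpha\le1/(1+\cos\delta)$. Applying
\eqref{GN} to $\chi_\alpha w$, we get
\[
\int_\Omega\chi_\alpha^4w^4\le\frac2{a^*(1+\cos\delta)}
\int_\Omega\Big(\chi_\alpha^2|\nabla w|^2+w\nabla w\cdot\nabla(\chi_\alpha^2)
+\frac{\chi'(\omega-\alpha)^2}{|x|^2}\,w^2\Big).
\]
Now integrate over $\alpha\in(0,2\pi)$. The middle term disappears, because
$\int_0^{2\pi}\chi_\alpha^2(x)\,d\alpha$ does not depend on $x$. The last term is
bounded, because $|x|\ge\dist(0,\Omega)>0$ on $\Omega$. Dividing by
$\int_0^{2\pi}\chi^4$ gives the result.
\end{proof}

\section{Some classical results}\label{appB}

Besides \eqref{GN} and textbook facts, the proofs rely on the following three
results. In the first one, the half-plane is excluded in \cite{EL}, radial symmetry
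is proved in \cite{GNN}, and uniqueness in \cite{Kw}.

\begin{theorem}\label{class}
Let $\lambda,A>0$, and let $\Pi$ be $\R^2$ or an open half-plane. Suppose that
$w\in H_0^1(\Pi)$ is a nonnegative, nonzero solution of
$-\Delta w+\lambda w=Aw^3$ in $\Pi$. Then $\Pi=\R^2$, and $w$ is a translate of
$\sqrt{\lambda/A}\,Q(\sqrt\lambda\,\cdot)$. In particular, $\int w^2=a^*/A$.
\end{theorem}

\begin{lemma}[{\cite[Lemma I.1]{Li}}]\label{lions}
Suppose that $v_n$ is bounded in $H^1(\R^2;\R^2)$ and does not tend to $0$ in
$L^4$. Then there are $y_n\in\R^2$ such that a subsequence of $v_n(\cdot+y_n)$ has
a nonzero weak limit in $H^1$.
\end{lemma}

The last result is the min-max principle \cite[Theorem 3.2]{Gh}, applied to the
homotopy-stable family $\{\gamma(D):\gamma\in\Gamma\}$ with boundary
$\gamma_0(\partial D)$.

\begin{theorem}\label{minmax}
Let $\cM$ be a smooth connected submanifold without boundary of a Hilbert space,
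closed as a subset, and let $E\in C^1(\cM)$. Let $\Gamma\ne\emptyset$ be the set of
continuous extensions to the disc $D$ of a map $\gamma_0\in C(\partial D,\cM)$, and
suppose that
\[
c:=\inf_{\gamma\in\Gamma}\max_DE\circ\gamma>\max_{\partial D}E\circ\gamma_0 .
\]
If $\gamma_n\in\Gamma$ and $\max_DE\circ\gamma_n\to c$, then there are $u_n\in\cM$
such that
\[
E(u_n)\to c,\qquad\|(E|_\cM)'(u_n)\|\to0,\qquad\dist(u_n,\gamma_n(D))\to0 .
\]
\end{theorem}

\end{document}
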